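\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{{\sf Gr}\,\A}
\newcommand{\Tors}{{\sf Tors}\,\A}
\newcommand{\Proj}{{\sf Proj}\,\A}
\newcommand{\ModX}{{\sf Mod}\,X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

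\begin{document}

\title[A short proof of Serre duality]{A Short Proof of Serre Duality for
Non-commutative $\mathbb{P}^{1}$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over an arbitrary field, and let $\A$
be the non-commutative symmetric algebra of a rank two bimodule on $X$. We
give a short proof of Nyman's Serre duality theorem for $\Proj$. We construct
a trace map on an explicit dualizing object and reduce the theorem to Serre
duality on $X$ by means of the Euler sequences, which we prove by counting
lengths. The argument needs no internal Hom functor, no representability
theorem and no noetherian property of $\A$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Van den Bergh \cite{vdb} extended the projectivization of a rank two vector
bundle to sheaves on which $\cO_X$ acts differently from the left and from the
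right. His construction accounts, among other things, for the non-commutative
deformations of Hirzebruch surfaces.

\begin{definition} \cite{vdb}
Let $\A$ be the non-commutative symmetric algebra (see Section
\ref{sec.algebra}) of a locally free $\cO_X$-bimodule $\E$ of rank two on a
smooth variety $X$. Write $\Gr$ for the category of graded right $\A$-modules.
A module is {\bf torsion} if it is a direct limit of modules which vanish in
all large degrees; such modules form a subcategory $\Tors$. The {\bf
non-commutative $\mathbb{P}^1$-bundle} attached to $\E$ is
$\Proj=\Gr/\Tors$. We write $\pi$ for the quotient functor.
\end{definition}

Our aim is a short proof of the following theorem of Nyman \cite{nyman}, which
we state with an explicit dualizing object. Here $\omega_X$ is the canonical
sheaf of $X$, and $V'$ is the dual of a $K$-vector space $V$.

\begin{theorem} \label{thm.main}
Let $X$ be a smooth projective variety of dimension $d$ over a field $K$, and
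put $\omega_{\A}=\pi(\omega_X\otimes e_2\A)$. For every integer $i$ and every
object $\M$ of $\Proj$ there is a $K$-linear isomorphism
$$
\Ext^{i}_{\Proj}(\pi(\cO_X\otimes e_0\A),\M)'\cong
\Ext^{d+1-i}_{\Proj}(\M,\omega_{\A}),
$$
natural in $\M$.
\end{theorem}

The proof in \cite{nyman} starts from two theorems of \cite{vdb}: the category
$\Gr$ is locally noetherian, and $\A$ has locally free components which fit
into an exact Euler sequence. It constructs internal Hom and tensor functors
on $\Gr$, uses them to show that $\A$ is Gorenstein, and then obtains
$\omega_\A$ from Brown representability by the method of J\o rgensen
\cite{jorgensen}. Later work builds on these foundations. Mori \cite{mori}
studied the canonical sheaf and the cohomology of the objects
$\pi(\F\otimes e_n\A)$, and Chan and Nyman \cite{cn} determined the Serre
functor. In particular, the formula for $\omega_\A$ is not new. A
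semiorthogonal decomposition of the bounded derived category appears in
\cite{mou}, \cite{rains} and \cite[Chapter 11]{rains2}, and Rains \cite{rains}
computes the Serre functor of a quasi-ruled surface on its two pieces.

We start instead from the definition of $\A$, and use none of these results.
The proof is organized around the complex
$$
C_i(\M)=\bigl(\M_i\longrightarrow\M_{i+1}\otimes\A_{i+1,i+2}
\longrightarrow\M_{i+2}\bigr)
$$
which the defining relation of $\A$ attaches to any graded module $\M$.
\begin{itemize}
\item For $\M=\F\otimes e_n\A$, this complex is acyclic when $i\geq n-1$. The
reason is a convexity inequality for lengths (Proposition \ref{prop.euler}).
\item For any $\M$, it computes the Ext groups from a module concentrated in
degree $i$ into $\M$ (Lemma \ref{lem.ext}). This replaces the internal Hom
functor, and gives the little cohomology we need (Proposition
\ref{prop.cohom}).
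\item That cohomology provides a trace map, hence a pairing. For $\cL$
coherent, the pairing on $\pi(\cL\otimes e_2\A)$ is Serre's pairing on $X$,
and on $\pi(\cL\otimes e_1\A)$ it is a pairing of zero spaces. The five lemma
does the rest (Section \ref{sec.serre}).
\end{itemize}

Several ideas are borrowed. The statement of Proposition \ref{prop.euler} is
due to Van den Bergh \cite{vdb}, and a direct proof for bimodules over a field
is in \cite{species}. The count used here was suggested by the reflection
functors of \cite{bgp}. Resolving the trivial module by the Euler sequence and
then filtering by degree is the strategy of \cite{nyman}. Lemma
\ref{lem.limit} is a version of a formula of Artin and Zhang \cite[Section
7]{az}; see \cite{bvdb} for graded rings which are not noetherian. Finally,
Section \ref{sec.serre} follows the classical proof of duality for projective
space \cite[Theorem III.7.1]{hartshorne}, and its reduction to two consecutive
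degrees is an elementary form of the reduction used by Rains.

\subsection{Notation}
From now on $X$, $K$ and $d$ are as in Theorem \ref{thm.main}, and $\ModX$ is
the category of quasi-coherent sheaves on $X$. The letter $\F$ denotes a
quasi-coherent sheaf and $\cL$ a coherent sheaf. Ext groups of negative degree
are zero, and $\circ$ denotes the Yoneda product.

We use two classical facts about $X$. First, $\Ext^q_X(\cL,-)$ commutes with
direct limits in $\ModX$ and vanishes for $q>d$. Second, there is a linear map
$t_X:H^d(X,\omega_X)\to K$ such that
\begin{equation} \label{eqn.classical}
\Ext^q_X(\cL,\omega_X)\times H^{d-q}(X,\cL)\to K,\qquad
(\alpha,\beta)\mapsto t_X(\alpha\circ\beta)
\end{equation}
is a perfect pairing for all $\cL$ and $q$. This is Serre duality on $X$; see
\cite[Section III.7]{hartshorne} and, for arbitrary $K$, \cite{stacks}.

\section{Non-commutative Symmetric Algebras and Euler Sequences}

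\subsection{Preliminaries}
A coherent $\cO_X$-bimodule is a coherent sheaf $\B$ on $X\times_K X$ with
support finite over each factor. It is locally free of rank $r$ if
$pr_{1*}\B$ and $pr_{2*}\B$ are. Bimodules form a monoidal category under
convolution, with unit the structure sheaf $\cO_\Delta$ of the diagonal, and
they act on $\ModX$ by
$$
\F\otimes\B=pr_{2*}(pr_1^*\F\otimes_{\cO_{X\times X}}\B).
$$
These products are right exact in each variable, commute with direct limits,
and preserve coherence. We write $\otimes_{\cO_X}$ for the ordinary tensor
product on $X$.

Both projections are finite on the support of $\B$. Their direct images are
therefore exact and faithful there, and
$pr_{1*}(pr_1^*\F\otimes_{\cO_{X\times X}}\B)=\F\otimes_{\cO_X}pr_{1*}\B$.
This has two consequences.
\begin{itemize}
\item[(a)] If $pr_{1*}\B$ is locally free, then $-\otimes\B$ is exact. A short
exact sequence of bimodules with this property stays exact under
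$\F\otimes-$.
\item[(b)] For $\cL$ of finite length put $\ell(\cL)=\dim_K\Gamma(X,\cL)$.
Then $\cL\otimes\B$ has finite length, and
$\ell(\cL\otimes\B)=\ell(\cL\otimes_{\cO_X}pr_{1*}\B)$.
\end{itemize}
Since $X$ is reduced, a coherent sheaf whose fibres at closed points all have
the same dimension is locally free. So (b) gives a third consequence.
\begin{itemize}
\item[(c)] The sheaf $pr_{1*}\B$ is locally free of rank $r$ if and only if
$\ell(\cL\otimes\B)=r\,\ell(\cL)$ for all $\cL$ of finite length.
\end{itemize}

\subsection{The algebra $\A$} \label{sec.algebra}
We recall the construction from \cite[Sections 1 and 3.1]{vdb}. The iterated
duals $\E_i$ ($i\in\Z$) of $\E=\E_0$ are locally free bimodules of rank two
such that $-\otimes\E_i$ is left adjoint to $-\otimes\E_{i+1}$. The unit of
this adjunction comes from a bimodule map
$\eta_i:\cO_\Delta\to\E_i\otimes\E_{i+1}$. The algebra $\A$ has components
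$\A_{nj}=0$ for $j<n$, $\A_{nn}=\cO_\Delta$, and
$$
\A_{nj}=(\E_n\otimes\cdots\otimes\E_{j-1})\Big/
\sum_{i=n}^{j-2}\operatorname{im}(1\otimes\eta_i\otimes1)
\qquad\text{for } j>n.
$$
Multiplication is concatenation. An object $\M$ of $\Gr$ is a family of
quasi-coherent sheaves $\M_i$ with associative, unital multiplication maps
$\M_i\otimes\A_{ij}\to\M_j$. Kernels, cokernels and direct limits are computed
degreewise.

Let $P_n\F=\F\otimes e_n\A$ be the module with components
$\F\otimes\A_{nj}$, and let $S_n\F$ be its quotient consisting of $\F$ in
degree $n$ alone. Restriction to degree $n$ gives
\begin{equation} \label{eqn.adjoint}
\Hom_{\Gr}(P_n\F,\M)=\Hom_X(\F,\M_n),
\end{equation}
the inverse being given by the multiplication of $\M$.

For a module $\M$, let $\mu_i:\M_i\otimes\E_i\to\M_{i+1}$ be multiplication,
and let $\nu_i=(\mu_i\otimes1)(1\otimes\eta_i)$ be its adjoint. The relations
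of $\A$ say that
$$
C_i(\M)=\bigl(\M_i\xrightarrow{\ \nu_i\ }\M_{i+1}\otimes\E_{i+1}
\xrightarrow{\ \mu_{i+1}\ }\M_{i+2}\bigr)
$$
is a complex. We place it in cohomological degrees $0,1,2$. The functor $C_i$
is exact and commutes with direct limits.

\begin{proposition} \label{prop.euler}
For $j\geq n-1$, the sheaf $pr_{1*}\A_{nj}$ is locally free of rank $j-n+1$.
The following sequences, whose maps are induced by $\eta$ and multiplication,
are exact:
\begin{align}
&0\to\A_{ni}\to\A_{n,i+1}\otimes\E_{i+1}\to\A_{n,i+2}\to0
&&(i\geq n-1), \label{eqn.right}\\
&0\to\A_{n+2,j}\to\E_n\otimes\A_{n+1,j}\to\A_{nj}\to0
&&(j\geq n+1). \label{eqn.left}
\end{align}
\end{proposition}

\begin{proof}
Both sequences are right exact by the definition of $\A$: the third term is
obtained from the second by imposing the last relation in (\ref{eqn.right}),
and the first relation in (\ref{eqn.left}). (For $i=n-1$ or $j=n+1$ there is
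no relation to impose, and the first term is zero.)

Let $\cL$ have finite length and put $\M=P_n\cL$. For $i\geq n-1$ the complex
$C_i(\M)$ is $\cL$ tensored with (\ref{eqn.right}), so it is right exact. We
claim that $\nu_k$ is injective for every $k\geq n-1$. Define subsheaves
$\N_i\subset\M_i$ by descending recursion:
$$
\N_{k+1}=0,\qquad \N_i=\nu_i^{-1}(\N_{i+1}\otimes\E_{i+1})
\quad\text{for } i\leq k.
$$
Thus $\N_k=\ker\nu_k$. By adjunction, $\mu_i$ maps $\N_i\otimes\E_i$ into
$\N_{i+1}$ for $i\leq k$. For $n-1\leq i<k$ we therefore have a subcomplex
$$
\N_i\to\N_{i+1}\otimes\E_{i+1}\to\N_{i+2}
$$
of $C_i(\M)$. It is exact in the middle, because $C_i(\M)$ is and $\N_i$ is
the full inverse image of the middle term. With $a_i=\ell(\N_i)$, (c) gives
$$
2a_{i+1}\leq a_i+a_{i+2}.
$$
Hence $a_i-a_{i+1}\geq a_{i+1}-a_{i+2}\geq\cdots\geq a_k-a_{k+1}=a_k\geq0$,
so that $a_{n-1}\geq a_k$. But $a_{n-1}=0$, since $\M_{n-1}=0$. This proves
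the claim.

It follows that $\ell(\M_{i+2})=2\ell(\M_{i+1})-\ell(\M_i)$ for $i\geq n-1$.
As $\M_{n-1}=0$ and $\M_n=\cL$, we get $\ell(\M_j)=(j-n+1)\ell(\cL)$, and (c)
yields the first assertion.

By (c) again, $pr_{1*}$ now turns each of (\ref{eqn.right}) and
(\ref{eqn.left}) into a right exact sequence of vector bundles in which the
middle rank is the sum of the outer ranks. Such a sequence is also exact on
the left.
\end{proof}

\begin{corollary} \label{cor.euler}
The functor $P_n$ is exact, and $C_i(P_n\F)$ is acyclic for $i\geq n-1$.
There is an exact sequence
\begin{equation} \label{eqn.resolution}
0\to P_{n+2}\F\to P_{n+1}(\F\otimes\E_n)\to P_n\F\to S_n\F\to0
\end{equation}
in which the two maps between the $P$'s correspond under (\ref{eqn.adjoint})
to the unit $\F\to\F\otimes\E_n\otimes\E_{n+1}$ and to the identity of
$\F\otimes\E_n$.
\end{corollary}

\begin{proof}
Apply (a) to the bimodules $\A_{nj}$ and to the sequences (\ref{eqn.right})
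and (\ref{eqn.left}).
\end{proof}

\subsection{Generators for $\Proj$} \label{sec.generators}
A quasi-coherent sheaf on $X$ is the union of its coherent subsheaves. By
(\ref{eqn.adjoint}), every graded module is therefore a quotient of a direct
sum of modules $P_n\cL$, and $\Gr$ is a Grothendieck category.

We check that $\Tors$ is a localizing subcategory. It is clearly closed under
subobjects, quotients and direct sums. By (\ref{eqn.adjoint}), and because
coherent sheaves are noetherian, $\M$ is torsion if and only if every map
$f:P_n\cL\to\M$ vanishes in large degrees. Suppose that $\N\subset\M$ and
$\M/\N$ are torsion. Then such an $f$ maps $(P_n\cL)_{\geq k}$ into $\N$ for
some $k\geq n$. Since $(P_n\cL)_{\geq k}$ is a quotient of
$P_k(\cL\otimes\A_{nk})$, the map $f$ vanishes in large degrees. So $\Tors$ is
closed under extensions.

By the general theory of localization \cite[Chapter III]{gabriel}, $\Proj$ is
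a Grothendieck category, and $\pi$ is exact and has a right adjoint $\omega$
with $\pi\omega\cong\operatorname{id}$. Put
$$
p_n=\pi P_n:\ModX\to\Proj.
$$
These functors are exact, and every object of $\Proj$ is a quotient of a
direct sum of objects $p_n\cL$. Applying $\pi$ to (\ref{eqn.resolution}) gives
the exact {\bf Euler sequence}
\begin{equation} \label{eqn.euler}
0\to p_{n+2}\cL\to p_{n+1}(\cL\otimes\E_n)\to p_n\cL\to0.
\end{equation}

\section{Cohomology}

\subsection{Ext in $\Gr$}

\begin{lemma} \label{lem.ext}
There are isomorphisms, natural in the graded module $\M$,
$$
\Ext^q_{\Gr}(P_n\cL,\M)\cong\Ext^q_X(\cL,\M_n),\qquad
\Ext^q_{\Gr}(S_n\cL,\M)\cong\Ext^q_X(\cL,C_n(\M)).
$$
The first is induced by the exact functor $(-)_n$, and the last group is a
hyperext group.
\end{lemma}

\begin{proof}
Let $\M\to\J^\bullet$ be an injective resolution. The functors $(-)_i$ and
$-\otimes\E_i$ are exact, and they preserve injectives because their left
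adjoints $P_i$ and $-\otimes\E_{i-1}$ are exact. So $\J^\bullet_n$ is an
injective resolution of $\M_n$, and the total complex of $C_n(\J^\bullet)$ is
an injective resolution of $C_n(\M)$. The first isomorphism now follows from
(\ref{eqn.adjoint}).

Let $R_\bullet$ be the three-term resolution (\ref{eqn.resolution}) of
$S_n\cL$. For any module $\J$, (\ref{eqn.adjoint}) identifies
$\Hom_{\Gr}(R_\bullet,\J)$ with
$$
\Hom_X(\cL,\J_n)\to\Hom_X(\cL\otimes\E_n,\J_{n+1})\to\Hom_X(\cL,\J_{n+2}).
$$
The maps are $f\mapsto\mu_n(f\otimes1)$ and $g\mapsto\mu_{n+1}g^\sharp$, where
$g^\sharp:\cL\to\J_{n+1}\otimes\E_{n+1}$ is the adjoint of $g$. Since
$(\mu_n(f\otimes1))^\sharp=\nu_nf$, this complex is $\Hom_X(\cL,C_n(\J))$,
naturally in $\J$. Thus the double complexes
$\Hom_{\Gr}(R_\bullet,\J^\bullet)$ and $\Hom_X(\cL,C_n(\J^\bullet))$ are
isomorphic. Their total cohomology groups are the two sides of the second
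isomorphism.
\end{proof}

\begin{corollary} \label{cor.tail}
Let $\cP=P_n\cL$ and $k\geq n$.
\begin{enumerate}
\item The functor $\Ext^q_{\Gr}(\cP_{\geq k},-)$ commutes with direct limits,
and it vanishes for $q>d+1$.
\item If $C_i(\M)$ is acyclic for all $i\geq n$, then the restriction map
$\Ext^q_{\Gr}(\cP,\M)\to\Ext^q_{\Gr}(\cP_{\geq k},\M)$ is bijective for all
$q$.
\end{enumerate}
\end{corollary}

\begin{proof}
The module $\cP/\cP_{\geq k}$ has a finite filtration with factors
$S_i(\cL\otimes\A_{ni})$, $n\leq i<k$. Since $C_i$ lies in degrees $0,1,2$,
Lemma \ref{lem.ext} shows that $\Ext^q_{\Gr}(\cP/\cP_{\geq k},-)$ commutes
with direct limits, vanishes for $q>d+2$, and vanishes for all $q$ on a module
as in (2). By the same lemma, $\Ext^q_{\Gr}(\cP,-)$ commutes with direct
limits and vanishes for $q>d$. Now use the long exact sequence of
$0\to\cP_{\geq k}\to\cP\to\cP/\cP_{\geq k}\to0$.
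\end{proof}

\subsection{Ext in $\Proj$}

\begin{lemma} \label{lem.limit}
For $\cP=P_n\cL$ and any graded module $\M$, the functor $\pi$ induces
isomorphisms
$$
\varinjlim_k\Ext^q_{\Gr}(\cP_{\geq k},\M)\to\Ext^q_{\Proj}(\pi\cP,\pi\M).
$$
\end{lemma}

\begin{proof}
Call the left side $\Phi^q(\M)$. The map exists because
$\pi\cP_{\geq k}=\pi\cP$, and it is a morphism of $\delta$-functors.

We first show that $\Phi^q$ kills torsion modules. Suppose $\M_{\geq k}=0$,
and let $\J$ be the injective hull of $\M$. The submodule $\J_{\geq k}$ meets
$\M$ trivially, so it is zero. Repeating this, we see that the minimal
injective resolution of $\M$ vanishes in degrees $\geq k$, whence
$\Phi^q(\M)=0$. The same then holds for all torsion modules, since $\Phi^q$
commutes with direct limits by Corollary \ref{cor.tail}(1).

It follows that $\Phi^q$ inverts every morphism which $\pi$ inverts, for
instance $\M\to\omega\pi\M$. So it suffices to show that
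$\Phi^q(\omega\N)\to\Ext^q_{\Proj}(\pi\cP,\N)$ is bijective for $\N$ in
$\Proj$. The functor $\omega$ takes a short exact sequence to a left exact
sequence whose last map has torsion cokernel, so the $\Phi^q\omega$ form a
$\delta$-functor on $\Proj$. Our map is bijective for $q=0$ by adjunction.
For $q>0$ both sides vanish on injectives, because $\omega$ preserves
injectives. Both $\delta$-functors are therefore universal, and the map is
bijective for all $q$.
\end{proof}

\begin{proposition} \label{prop.cohom}
For all $n$, $q$, $\cL$ and $\F$ the following hold.
\begin{enumerate}
\item The functor $\Ext^q_{\Proj}(p_n\cL,-)$ commutes with direct sums, and it
vanishes for $q>d+1$.
\item The functor $p_n$ induces an isomorphism
$\Ext^q_X(\cL,\F)\to\Ext^q_{\Proj}(p_n\cL,p_n\F)$.
\item $\Ext^q_{\Proj}(p_n\cL,p_{n+1}\F)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\pi$ is essentially surjective and preserves direct sums, (1) follows
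from Lemma \ref{lem.limit} and Corollary \ref{cor.tail}(1).

Let $m$ be $n$ or $n+1$. By Corollary \ref{cor.euler}, $C_i(P_m\F)$ is acyclic
for all $i\geq n$. So Lemma \ref{lem.ext}, Corollary \ref{cor.tail}(2) and
Lemma \ref{lem.limit} give isomorphisms
$$
\Ext^q_X(\cL,\F\otimes\A_{mn})\xleftarrow{\ (-)_n\ }
\Ext^q_{\Gr}(P_n\cL,P_m\F)\xrightarrow{\ \pi\ }
\Ext^q_{\Proj}(p_n\cL,p_m\F).
$$
For $m=n$ the inverse of the left arrow is induced by $P_n$, because
$(P_n(-))_n$ is the identity functor. This proves (2). For $m=n+1$ we have
$\A_{mn}=0$, which proves (3).
\end{proof}

\section{Serre duality} \label{sec.serre}

In this section an Ext group without subscript is taken in $\Proj$. We write
$H^j(\M)=\Ext^j(p_0\cO_X,\M)$, and recall that $\omega_\A=p_2\omega_X$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
{\it Step 1: We construct the duality map.}
Let $\xi\in\Ext^1(p_0\cO_X,p_2\cO_X)$ be the class of the Euler sequence
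$$
0\to p_2\cO_X\to p_1(\cO_X\otimes\E_0)\to p_0\cO_X\to0.
$$
Apply $\Ext^\bullet(-,p_2\cL)$ to this sequence. The middle term contributes
nothing, by Proposition \ref{prop.cohom}(3). With Proposition
\ref{prop.cohom}(2), this gives isomorphisms
\begin{equation} \label{eqn.top}
H^j(X,\cL)\to H^{j+1}(p_2\cL),\qquad\beta\mapsto p_2(\beta)\circ\xi
\end{equation}
for all $j\in\Z$. Taking $\cL=\omega_X$ and $j=d$, we may define
$t:H^{d+1}(\omega_\A)\to K$ by $t(p_2(\beta)\circ\xi)=t_X(\beta)$. For $\M$ in
$\Proj$ and $q\in\Z$, let
$$
\theta^q_\M:\Ext^q(\M,\omega_\A)\to H^{d+1-q}(\M)',\qquad
\theta^q_\M(\alpha)(\beta)=t(\alpha\circ\beta).
$$
These maps are $K$-linear and natural in $\M$. Call $\M$ {\bf good} if
$\theta^q_\M$ is bijective for all $q$. We must show that every object is
good.

The connecting maps of a short exact sequence are, up to sign, Yoneda products
with its class. By associativity, $\theta$ commutes with them up to sign. So
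by the five lemma, if two terms of a short exact sequence are good, so is the
third.

\medskip
\noindent{\it Step 2: We show that $p_1\cL$ and $p_2\cL$ are good.}
The groups $\Ext^q(p_1\cL,p_2\omega_X)$ and $\Ext^j(p_0\cO_X,p_1\cL)$ all
vanish by Proposition \ref{prop.cohom}(3), so $p_1\cL$ is good.

For $p_2\cL$, Proposition \ref{prop.cohom}(2) and (\ref{eqn.top}) identify the
two spaces being paired with $\Ext^q_X(\cL,\omega_X)$ and $H^{d-q}(X,\cL)$.
The exact functor $p_2$ respects Yoneda products, so the pairing becomes
$$
(\alpha,\beta)\mapsto t\bigl(p_2(\alpha)\circ p_2(\beta)\circ\xi\bigr)
=t\bigl(p_2(\alpha\circ\beta)\circ\xi\bigr)=t_X(\alpha\circ\beta).
$$
This is the perfect pairing (\ref{eqn.classical}).

\medskip
\noindent{\it Step 3: We show that every object is a quotient of a good
object.}
Starting from Step 2, ascending and descending induction on $n$ with
(\ref{eqn.euler}) shows that $p_n\cL$ is good for all $n$ and all coherent
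$\cL$. The source of $\theta^q$ turns direct sums into products, and so does
its target, by Proposition \ref{prop.cohom}(1). Hence every direct sum of
objects $p_n\cL$ is good. By Section \ref{sec.generators}, every object is a
quotient of such a sum.

\medskip
\noindent{\it Step 4: We show that every object is good.}
We prove by induction on $q$ that $\theta^q$ is bijective on all objects. For
$q<0$ its source and target vanish, by Proposition \ref{prop.cohom}(1). Assume
the assertion for $q-1$. Given $\M$, choose an exact sequence
$0\to\N\to\cG\to\M\to0$ with $\cG$ good, and write
$T^q=\Ext^q(-,\omega_\A)$. Then $\theta$ maps the exact sequence
$$
T^{q-1}(\cG)\to T^{q-1}(\N)\to T^q(\M)\to T^q(\cG)\to T^q(\N)
$$
to the corresponding exact sequence of dual cohomology groups, and it is
bijective on the first, second and fourth terms. Hence $\theta^q_\M$ is
injective. As $\M$ was arbitrary, $\theta^q_\N$ is injective too, and the five
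lemma shows that $\theta^q_\M$ is bijective.

Taking $q=d+1-i$ proves the theorem.
\end{proof}

\begin{remark}
The rank of $\E$ was used only in Proposition \ref{prop.euler}. If $\E$, and
hence each $\E_i$, has rank $r\geq2$, the inequality there becomes
$ra_{i+1}\leq a_i+a_{i+2}$, which implies the one we used. The rank of
$pr_{1*}\A_{nj}$ is then $\rho_{j-n}$, where $\rho_{-1}=0$, $\rho_0=1$ and
$\rho_{s+1}=r\rho_s-\rho_{s-1}$, and nothing else changes. So Theorem
\ref{thm.main} holds for locally free bimodules of every rank $r\geq2$.
\end{remark}

\end{document}
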